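\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{hypothesis}[thm]{Hypothesis}

\newcommand{\K}{\mathfrak{K}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\Lo}{\Ll_{\omega_1,\omega}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dm}{\mathbin{\dot{-}}}
\newcommand{\seq}[1]{\langle #1 \rangle}

\title{A sentence with exactly one nonseparable model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldwin asked whether a sentence with the quantifier ``there exist uncountably many'' can have exactly one uncountable model, and Shelah proved that it cannot. We show that the answer for metric structures is the opposite one. In ZFC, there is a sentence of continuous logic with the quantifier ``there exist nonseparably many'' that has exactly two models, one separable and one of density $\aleph_1$. They form a metric abstract elementary class that has amalgamation, is stable in $\aleph_0$, and has no model of density $\aleph_2$. We also give a condition under which $\aleph_1$-categoricity of a sentence of continuous $\Lo$ does yield a model of density $\aleph_2$.
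\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $Q$ be the quantifier ``there exist uncountably many'' \cite{keisler}. Baldwin's question, recorded in Friedman's problem list \cite{friedman}, is whether a sentence of $\Ll(Q)$ can have exactly one uncountable model. Shelah gave a negative answer, first using diamond \cite{sh48} and later in ZFC: an $\aleph_1$-categorical sentence of $\Lo(Q)$ has a model of cardinality $\aleph_2$. More generally, a $\operatorname{PC}_{\aleph_0}$-representable abstract elementary class (AEC) that is categorical in $\aleph_0$ and $\aleph_1$ has a model of cardinality $\aleph_2$ \cite[I.3.11]{shelahbook}.

This is the first step of the program of building larger models from good behavior in small cardinals \cite{sh576}. Several later results obtain the larger model from stability. Shelah and Vasey \cite{shvas} show that an $\aleph_0$-categorical, $\aleph_0$-stable AEC with amalgamation and no maximal models in $\aleph_0$ is $\operatorname{PC}_{\aleph_0}$-representable, and that under a locality hypothesis it has a good $\aleph_0$-frame and a model of cardinality $\aleph_2$. Mazari-Armida, Vasey, and Yang \cite{mvy} get a model of cardinality $\lambda^{++}$ from stability, amalgamation, no maximal models, and continuity of splitting in $\lambda$.

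Much of infinitary model theory has been carried over to metric structures, with density character in place of cardinality. This includes omitting types and Keisler's two-cardinal theorem \cite{byi, eagle}, the Scott analysis \cite{bdnt}, and categoricity transfer for homogeneous metric AECs \cite{hh}. The present paper settles Baldwin's question in this setting. We know of no earlier result on it in either direction.

\subsection{Main results}

The metric version of $Q$ is given in Definition \ref{q-def}. On discrete structures it is the usual quantifier. Its only role below is to say that certain definable sets are separable.

\begin{thm}\label{main}
There is a sentence $\psi^\ast$ of continuous $\Ll(Q)$, in a finite vocabulary, such that:
\begin{enumerate}
\item (Theorem \ref{two-models}) Up to isomorphism, $\psi^\ast$ has exactly two models. One is separable and the other has density $\aleph_1$.
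\item (Theorem \ref{aec-thm}) The models of $\psi^\ast$ form a metric AEC with L\"owenheim--Skolem number $\aleph_0$. It has amalgamation and joint embedding, is stable in $\aleph_0$, and has no maximal separable models. On separable structures, both the class and its ordering are first-order axiomatizable.
\end{enumerate}
\end{thm}

Thus Shelah's theorem fails for metric structures, in its form for sentences and in its form for definable AECs. Adding stability and amalgamation does not restore it.

The example is a continuous substitute for the class of $\aleph_1$-like dense linear orders. There are $2^{\aleph_1}$ such orders, because one may prescribe a stationary set of places where an initial segment has a supremum. Their Dedekind completions do not remember this set. No sentence of $\Lo(Q)$ can require an order to be complete. However, the monotone real functions on a connected compact order form a metric structure, these structures form an elementary class, and the order can be recovered from the structure. The nonseparable model of $\psi^\ast$ consists of the monotone functions on the long ray.

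The quantifier cannot be removed from an example of this kind:

\begin{thm}[Theorem \ref{positive}]\label{main2}
Let $\psi$ be a sentence of continuous $\Lo$ that is categorical in density $\aleph_1$. Assume that $\psi$ has separable models $M \subsetneq N$ such that the inclusion is a pointwise limit of isomorphisms from $M$ onto $N$, and every automorphism of $M$ extends to $N$. Then $\psi$ has a model of density $\aleph_2$.
\end{thm}

Such a pair exists whenever a separable model has a proper universal separable extension (Corollary \ref{universal-cor}). We have not been able to drop the hypothesis:

\begin{question}
Can a sentence of continuous $\Lo$, without $Q$, have exactly one nonseparable model?
\end{question}

\subsection{Notes}

The structure of monotone functions on $[0,1]$ is due to Ben Yaacov \cite{by18}, who proved that it is $\aleph_0$-categorical. The other models of its theory are described in \cite{aby}. Section \ref{monotone-sec} proves a version of these facts in the vocabulary that we need, and we claim no novelty for it. Section \ref{sentence-sec} builds $\psi^\ast$, Section \ref{aec-sec} studies the associated metric AEC, and Section \ref{positive-sec} proves Theorem \ref{main2}. Definitions are collected in Section \ref{prelim-sec}.

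\section{Preliminaries}\label{prelim-sec}

We use continuous logic as presented in \cite{bbhu}. Structures are nonempty complete metric spaces of diameter at most $1$, vocabularies are countable, and substructures are closed. Formulas take values in $[0,1]$, and $M$ is a model of a sentence if the sentence has value $0$ in $M$. We write $r \dm s$ for $\max(r-s,0)$.

We allow the connective $\sum_n 2^{-n-1} \varphi_n$, so that a countable theory is equivalent to one sentence. A reader who admits only connectives of finite arity should read ``countable theory'' for ``sentence'' in Theorem \ref{main}. Shelah's theorem applies to countable theories as well.

A set is \emph{$\epsilon$-separated} if distinct members of it are at distance at least $\epsilon$. A metric space is nonseparable if and only if it has an uncountable $\epsilon$-separated subset for some $\epsilon>0$.

\begin{defin}\label{q-def}
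\emph{Continuous $\Ll(Q)$} is obtained by adding the following formation rule. If $\varphi(x,\bar y)$ is a formula, so is $Qx\,\varphi(x,\bar y)$. Its value at $\bar a$ in $M$ is the supremum of all $\epsilon>0$ for which there is an uncountable $\epsilon$-separated $B \subseteq M$ with $\varphi(b,\bar a) \ge \epsilon$ for all $b \in B$. The value is $0$ if there is no such $\epsilon$.
\end{defin}

\begin{remark}
If $\varphi$ is changed uniformly by at most $\eta$, then $Qx\,\varphi$ changes by at most $\eta$. Hence $Qx\,\varphi$ inherits the modulus of uniform continuity of $\varphi$, just as $\sup_x \varphi$ does. If the metric and $\varphi$ are $\{0,1\}$-valued, then $Qx\,\varphi$ is $1$ when $\varphi(b)=1$ for uncountably many $b$, and $0$ otherwise.
\end{remark}

The quantifier detects separability of definable sets:

\begin{lem}\label{q-lem}
Let $D$ be a nonempty subset of $M$. For $r \in [0,1]$, let
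\[
q(r) := Qx\,\bigl(r \dm 2\dist(x,D)\bigr).
\]
\begin{enumerate}
\item If $D$ is separable, then $q(r) \le r/2$ for all $r$.
\item If $D$ is not separable, then $q(r)=r$ for all small enough $r>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $B$ witnesses $q(r) \ge \epsilon > r/2$. Each $b \in B$ has $\dist(b,D) \le (r-\epsilon)/2$. Fix $\eta$ with $(r-\epsilon)/2 < \eta < \epsilon/2$, and replace each $b$ by a point of $D$ within $\eta$ of it. The result is an uncountable $(\epsilon-2\eta)$-separated subset of $D$. This proves the first part. For the second, note that an uncountable $r$-separated subset of $D$ witnesses $q(r)=r$.
\end{proof}

\begin{defin}[\cite{hh}]
A \emph{metric AEC} is a class $\K$ of metric structures in a fixed vocabulary, with a partial order $\lea$ that refines the substructure relation, such that:
\begin{enumerate}
\item $\K$ and $\lea$ are invariant under isomorphisms.
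\item If $M_0 \subseteq M_1$, $M_0 \lea N$, and $M_1 \lea N$, then $M_0 \lea M_1$.
\item If $\seq{M_i : i<\delta}$ is $\lea$-increasing, then the completion $M$ of its union is in $\K$ and $M_i \lea M$ for all $i$. If moreover $M_i \lea N$ for all $i$, then $M \lea N$.
\item There is an infinite cardinal $\lambda$ such that every subset $A$ of a model $N \in \K$ is contained in some $M \lea N$ of density at most $|A|+\lambda$. The least such $\lambda$ is the \emph{L\"owenheim--Skolem number}.
\end{enumerate}
\end{defin}

When $M \lea N$, we call $M$ a \emph{strong} substructure of $N$. Assuming amalgamation, orbital (Galois) types over $M$ are defined as for AECs. The distance between two types is the infimum of the distances between their realizations in a common strong extension of $M$. We say that $\K$ is \emph{stable in $\aleph_0$} if the types over each separable model form a separable pseudometric space.

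An \emph{ordered continuum} is a linear order with at least two points that is compact and connected in the order topology. Equivalently, it is a dense complete linear order with endpoints $0_X<1_X$. The \emph{long ray} $\R$ is the lexicographic product $\omega_1 \times [0,1)$ together with a last point $\infty$. The following is classical, and is proved by induction on countable ordinals.

\begin{fact}\label{ray-fact}
$\R$ is an ordered continuum, and $[0_{\R},x]$ is order-isomorphic to $[0,1]$ whenever $0_{\R}<x<\infty$.
\end{fact}

\section{Monotone functions on ordered continua}\label{monotone-sec}

In this section, we show that the structures defined next form an elementary class (Theorem \ref{models-thm}).

\begin{defin}
For an ordered continuum $X$, let $M(X)$ be the set of continuous nondecreasing maps $f: X \to [0,1]$ with $f(0_X)=0$ and $f(1_X)=1$. We give it the supremum metric and the four pointwise operations
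\[
f \vee g, \qquad \tfrac12(f+g), \qquad s_0(f) := \min(2f,1), \qquad s_1(f) := \max(2f-1,0).
\]
For $x>0_X$, let $M(X)_x := \{f \in M(X) : f(x)=1\}$.
\end{defin}

Note that $M(X)_x$ is a substructure, and restriction identifies it with $M([0_X,x])$. Compositions of $s_0$ and $s_1$ give all the \emph{ramps}
\[
t \mapsto \min\bigl(1,\max(0,2^m t-i)\bigr) \qquad (0 \le i<2^m).
\]

\begin{lem}\label{basic-lem}
Let $X$ be an ordered continuum.
\begin{enumerate}
\item\label{sep} If $x<y$, there is $f \in M(X)$ with $f(x)=0$ and $f(y)=1$.
\item\label{arc} $M(X)$ is separable if and only if $X \cong [0,1]$.
\item\label{sw} A substructure $A$ of $M(X)$ that separates the points of $X$ is all of $M(X)$.
\end{enumerate}
\end{lem}

\begin{proof} \
\begin{enumerate}
\item Choose a strictly increasing family $\seq{x_q}$ in $X$, indexed by the dyadic rationals of $[0,1]$, with $x_0=x$ and $x_1=y$. Put $f(z) := \sup(\{0\} \cup \{q : x_q \le z\})$. This map is nondecreasing with dense range, hence continuous.

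\item If $\{f_n : n<\omega\}$ is dense in $M(X)$, then $\sum_n 2^{-n-1}f_n$ is strictly increasing by (\ref{sep}). It is onto $[0,1]$, so it is an order isomorphism. The converse holds because $C[0,1]$ is separable.

\item Let $g \in M(X)$ and let $n$ be a power of $2$. For $k<n$, let $x_k$ be the last point where $g \le k/n$, and let $y_k$ be the first point where $g \ge (k+1)/n$. Then $x_k<y_k$, so some member of $A$ is smaller at $x_k$ than at $y_k$. Composing it with a ramp, we get $f_k \in A$ with $f_k(x_k)=0$ and $f_k(y_k)=1$.

The average $f := \frac1n\sum_{k<n} f_k$ is in $A$. If $j/n \le g(z) \le (j+1)/n$, then $f_k(z)=1$ for $k<j$ and $f_k(z)=0$ for $k>j$. Therefore $d(f,g) \le 1/n$. Since $A$ is closed, $g \in A$. \qedhere
\end{enumerate}
\end{proof}

\begin{lem}\label{rep-lem}
Let $A$ be a nonempty set of functions from a set $Z$ to $[0,1]$, closed under uniform limits and the four operations. Assume that:
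\begin{enumerate}
\item Every $f \in A$ has dense range.
\item $(f(z)-f(z'))(g(z)-g(z')) \ge 0$ for all $f,g \in A$ and $z,z' \in Z$.
\end{enumerate}
Then $A$, with the supremum metric, is isomorphic to $M(X)$ for some ordered continuum $X$.
\end{lem}

\begin{proof}
Let $X$ be the closure of $\{\seq{f(z) : f \in A} : z \in Z\}$ in $[0,1]^A$, ordered coordinatewise. The inequality in the second assumption passes to the closure, so this order is linear. It is also closed, so the order topology is coarser than the given one. As the former is Hausdorff and the latter is compact, they agree.

For $f \in A$, let $\hat f : X \to [0,1]$ be the corresponding coordinate. It is continuous and nondecreasing. Its range is compact and dense, so it is onto. If $x<y$, choose $f$ with $\hat f(x)<\hat f(y)$. An intermediate value of $\hat f$ is then taken strictly between $x$ and $y$. Thus $X$ is an ordered continuum.

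The map $f \mapsto \hat f$ is isometric and commutes with the operations, because the image of $Z$ is dense in $X$. Its range is a substructure of $M(X)$ that separates points. Now apply Lemma \ref{basic-lem}(\ref{sw}).
\end{proof}

Let $T$ be the universal theory of $M([0,1])$. It consists of the conditions $\sup_{\bar x}\varphi(\bar x)=0$ true in $M([0,1])$, with $\varphi$ quantifier-free. It is equivalent to a countable subset of itself. By compactness, its models are the structures that embed into an ultrapower of $M([0,1])$.

\begin{thm}\label{models-thm}
Up to isomorphism, the models of $T$ are exactly the structures $M(X)$ for $X$ an ordered continuum.
\end{thm}

\begin{proof}
Let $U$ be an ultrafilter on $I$, and put $Z := [0,1]^I$. To the element of the ultrapower represented by $\seq{f_i : i \in I}$, assign the function $z \mapsto \lim_U f_i(z_i)$ on $Z$. This assignment commutes with the operations. It is isometric, since we can choose $z_i$ where $|f_i-g_i|$ is maximal. The functions so obtained are onto $[0,1]$ and satisfy the second assumption of Lemma \ref{rep-lem}. Hence that lemma applies to every substructure of the ultrapower.

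Conversely, a finite tuple from $M(X)$ generates a separable substructure. By Lemma \ref{rep-lem} with $Z=X$ and Lemma \ref{basic-lem}(\ref{arc}), this substructure is isomorphic to $M([0,1])$. So $M(X)$ satisfies $T$.
\end{proof}

\section{Building the sentence}\label{sentence-sec}

For $f \in M(X)$, write $D_f := \{g \in M(X) : g \ge f\}$. We will ask that all these sets be separable. Observe that
\[
\dist(g,D_f)=d(g,g \vee f).
\]
Indeed $g \vee f \in D_f$, and every $h \in D_f$ satisfies $|h-g| \ge \max(f-g,0)$ pointwise.

\begin{defin}
Let $\psi^\ast$ be the conjunction of $T$ and the sentence
\[
\sigma := \sup_{y,u,v}\Bigl( Qx\,\bigl(d(u,v) \dm 2\,d(x,x \vee y)\bigr) \dm \tfrac12\, d(u,v) \Bigr).
\]
\end{defin}

\begin{lem}\label{sigma-lem}
$M(X)$ is a model of $\sigma$ if and only if $D_f$ is separable for every $f \in M(X)$.
\end{lem}

\begin{proof}
The set $M(X)$ is convex and has more than one element, so $d(u,v)$ takes arbitrarily small positive values. Apply Lemma \ref{q-lem} to each $D_f$.
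\end{proof}

The next lemma is the familiar classification of rays. It is the place where completeness of the order removes all choices at limit stages.

\begin{lem}\label{class-lem}
Let $X$ be an ordered continuum such that $[0_X,x] \cong [0,1]$ whenever $0_X<x<1_X$. Then $X \cong [0,1]$ or $X \cong \R$.
\end{lem}

\begin{proof}
Let $\kappa$ be the cofinality of $X \setminus \{1_X\}$. By completeness, there is a strictly increasing continuous sequence $\seq{x_\alpha : \alpha<\kappa}$ that is cofinal in this set and has $x_0=0_X$. We have $\kappa \le \omega_1$, as otherwise $\omega_1$ would embed into $[0_X,x_{\omega_1}] \cong [0,1]$.

The intervals $[x_\alpha,x_{\alpha+1})$ partition $X \setminus \{1_X\}$, and each is isomorphic to $[0,1)$. Thus $X$ is isomorphic to $\kappa \times [0,1)$ followed by a last point. This is $[0,1]$ if $\kappa=\omega$, and $\R$ if $\kappa=\omega_1$.
\end{proof}

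\begin{thm}\label{two-models}
Up to isomorphism, the models of $\psi^\ast$ are $M([0,1])$ and $M(\R)$. The first is separable and the second has density $\aleph_1$.
\end{thm}

\begin{proof}
By Theorem \ref{models-thm}, any model of $\psi^\ast$ has the form $M(X)$. Let $0_X<x<1_X$, and choose $f \in M(X)$ with $f(x)=0$. Every $g$ with $g(x)=1$ is above $f$, so $M(X)_x \subseteq D_f$. By Lemma \ref{sigma-lem}, $M([0_X,x])$ is separable, and by Lemma \ref{basic-lem}(\ref{arc}), $[0_X,x] \cong [0,1]$. Lemma \ref{class-lem} now shows that $X$ is $[0,1]$ or $\R$.

The structure $M([0,1])$ is separable, so it is a model of $\psi^\ast$. It remains to consider $M(\R)$.

\underline{Claim}: Every $f \in M(\R)$ belongs to $M(\R)_x$ for some $x<\infty$.

\underline{Proof of Claim}: By continuity, for each $n \ge 1$ there is $x_n<\infty$ with $f(x_n)>1-1/n$. The $x_n$ have an upper bound $x<\infty$, and then $f(x)=1$. $\dagger_{\text{Claim}}$

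For such an $x$ we have $D_f \subseteq M(\R)_x$, which is separable by Fact \ref{ray-fact}. Hence $M(\R)$ is a model of $\psi^\ast$. By the claim, it is the union of the $\aleph_1$ separable substructures $M(\R)_{(\alpha,0)}$, for $0<\alpha<\omega_1$. It is not separable, by Lemma \ref{basic-lem}(\ref{arc}).
\end{proof}

\begin{remark}
For every finite $n \ge 1$, there is a sentence with exactly $n$ nonseparable models. The value of $Qx\,1$ is $0$ in $M([0,1])$. It is $1$ in $M(\R)$, as witnessed by functions that rise from $0$ to $1$ between $(\alpha,0)$ and $(\alpha+1,0)$. Take $n$ unrelated sorts, each a model of $\psi^\ast$, and require this value to be nonincreasing from each sort to the next.
\end{remark}

\section{A stable class with no model of density $\aleph_2$}\label{aec-sec}

\begin{defin}
Let $\K$ be the class of models of $\psi^\ast$. For $M,N \in \K$, write $M \lea N$ if $M$ is a substructure of $N$ and $f \vee g \in M$ for all $f \in M$ and $g \in N$. In other words, $M$ is upward closed in $N$.
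\end{defin}

We first recover the order $X$ from the structure $M(X)$.

\begin{lem}\label{points-lem}
Let $X$ and $Y$ be ordered continua.
\begin{enumerate}
\item\label{dist} For $g \in M(X)$ and $x>0_X$, $\dist(g,M(X)_x)=1-g(x)$.
\item\label{strong} The map $x \mapsto M(X)_x$ is an order isomorphism from $X \setminus \{0_X\}$ onto the set of upward closed substructures of $M(X)$, ordered by inclusion.
\item\label{iso} Every isomorphism from $M(X)$ onto $M(Y)$ is induced by an order isomorphism from $X$ onto $Y$.
\end{enumerate}
\end{lem}

\begin{proof} \
\begin{enumerate}
\item Evaluating at $x$ shows that the distance is at least $1-g(x)$. This suffices when $g(x)=0$. Otherwise, $\min(g/g(x),1)$ is a member of $M(X)_x$ within $1-g(x)$ of $g$.

\item Each $M(X)_x$ is upward closed, and the map is strictly increasing by Lemma \ref{basic-lem}(\ref{sep}). Let $A$ be an upward closed substructure, and put $x := \sup_{f \in A} \min f^{-1}(1)$. Then $x>0_X$ and $A \subseteq M(X)_x$.

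Let $0_X<y<x$. Some $f \in A$ has $f(y)<1$. Applying $s_1$ enough times, we may assume that $f(y)=0$. Then $M(X)_y \subseteq D_f \subseteq A$. By (\ref{dist}) and continuity, the union of these $M(X)_y$ is dense in $M(X)_x$. Therefore $A=M(X)_x$.

\item By (\ref{strong}), an isomorphism $F$ induces an order isomorphism $\pi : X \to Y$ with $F[M(X)_x]=M(Y)_{\pi(x)}$ for $x>0_X$. By (\ref{dist}), $F(g)(\pi(x))=g(x)$ for all $g$ and $x$. \qedhere
\end{enumerate}
\end{proof}

\begin{thm}\label{aec-thm}
$\K$ is a metric AEC with L\"owenheim--Skolem number $\aleph_0$. Moreover:
\begin{enumerate}
\item\label{a1} $\K$ is categorical in densities $\aleph_0$ and $\aleph_1$, and has no larger models.
\item\label{a2} $\K$ has amalgamation and joint embedding.
\item\label{a3} Every separable $M \in \K$ has a proper separable strong extension into which all its separable strong extensions strongly embed over $M$. In particular, $\K$ is stable in $\aleph_0$.
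\item\label{a4} The separable models of $\K$ are the separable models of $T$. If $M$ is a substructure of $N \in \K$ and $P(x) := \dist(x,M)$, then $M \lea N$ if and only if $\sup_{x,y}\bigl(P(x \vee y) \dm P(x)\bigr)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Invariance, transitivity, and coherence are immediate. The L\"owenheim--Skolem axiom follows from the claim in the proof of Theorem \ref{two-models}, which shows that each countable subset of $M(\R)$ lies in a separable $M(\R)_x$.

Let $\seq{M_i : i<\delta}$ be $\lea$-increasing, and let $M$ be the completion of its union. Since $T$ is universal, $M$ is a model of $T$. If $f \in M_i$ and $g \in M$, write $g=\lim_n g_n$ with each $g_n$ in the union. Then $f \vee g_n \in M_i$ for all $n$, so $f \vee g \in M_i$. Thus $M_i$ is upward closed in $M$.

Now let $f \in M$, and write $f=\lim_n f_n$ with $f_n \in M_{i_n}$. Any $g \ge f$ is the limit of the elements $g \vee f_n$. These lie in the sets $D_{f_n}$ computed in $M_{i_n}$, which are separable. Hence $D_f$ is separable and $M \in \K$. If all the $M_i$ are strong in $N$, the same approximation of $g \in N$ with $g \ge f$ shows that $M \lea N$. We turn to the listed properties.

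\begin{enumerate}
\item This is Theorem \ref{two-models}.

\item Both models strongly embed into $M(\R)$. So it is enough to show that, for $A \lea B$, any strong embedding of $A$ into $M(\R)$ extends to a strong embedding of $B$.

Say $B=M(X)$ and $A=M(X)_x$ with $x<1_X$. By Lemma \ref{points-lem}, the embedding is induced by an order isomorphism from $[0_X,x]$ onto some $[0_{\R},z]$. As $A$ is separable, $z<\infty$. By Lemma \ref{class-lem}, $[z,\infty] \cong \R$, and $[x,1_X]$ is isomorphic to $[0,1]$ or $\R$. Hence the order isomorphism extends to one from $X$ onto a closed initial segment of $\R$. This induces the desired embedding.

\item We may take $N := M([0,2])$ and $M := N_1$. A proper separable strong extension of $M$ has the form $M(X)$ with $X \cong [0,1]$, and $M$ corresponds to $M(X)_x$ for some $x<1_X$. The identification is induced by an order isomorphism from $[0_X,x]$ onto $[0,1]$. Extending it to one from $X$ onto $[0,2]$ gives an isomorphism from $M(X)$ onto $N$ over $M$.

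It follows that $N$ realizes every type over $M$. The map sending an element of $N$ to its type is $1$-Lipschitz, so the space of types is separable.

\item The first assertion holds because $\sigma$ is true in every separable structure. A substructure of a model of $\psi^\ast$ is again a model, by Lemma \ref{sigma-lem}. If $M$ is upward closed and $f \in M$, then $f \vee y \in M$ and $d(x \vee y,f \vee y) \le d(x,f)$. So $P(x \vee y) \le P(x)$. Conversely, this inequality for $x \in M$ says that $M$ is upward closed. \qedhere
\end{enumerate}
\end{proof}

\begin{remark}
Here is where the discrete arguments break down. They rely on telling apart an element that lies immediately above a submodel from one that does not.

Let $N=M([0,2])$ and $M=N_1$. For $1 \le t<2$, let $f_t$ vanish on $[0,t]$ and be affine on $[t,2]$. The $f_t$ with $t>1$ are conjugate over $M$, and they converge to $f_1$. The type of $f_1$ is different: by Lemma \ref{points-lem}, in any strong extension of $N$, the largest strong submodel at distance $1$ from $f_t$ is $N_t$. So the two kinds of elements exist, but their types are at distance zero. Every proper strong extension of $M$ contains both kinds, and neither can be used to code a stationary set.
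\end{remark}

\section{Larger models without the quantifier}\label{positive-sec}

We now work in continuous $\Lo$ \cite{byi, bdnt}. Countable suprema and infima are allowed for formulas that share a modulus of uniform continuity. We write $A \prec B$ if the inclusion preserves the values of all formulas. The usual induction shows that the completed union of a $\prec$-chain is a $\prec$-extension of each of its members.

\begin{defin}
An embedding $j : A \to B$ of separable structures is \emph{approximable} if it is a pointwise limit of isomorphisms from $A$ onto $B$.
\end{defin}

Approximable embeddings are closed under composition. They preserve all formulas, because formulas are continuous.

In the discrete case, homogeneity for finite tuples keeps the union of a countable chain isomorphic to its members, as in \cite[Section 4]{shvas}. The metric counterpart is an instance of Elliott's approximate intertwining argument.

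\begin{lem}\label{union-lem}
Let $\seq{A_k : k<\omega}$ be a chain of separable structures with approximable inclusions, and let $A$ be the completion of its union. Then each inclusion $A_k \to A$ is approximable. In particular, $A \cong A_0$.
\end{lem}

\begin{proof}
We may assume that $k=0$. Fix a finite $F_0 \subseteq A_0$, an $\epsilon>0$, and a dense sequence $\seq{x_i : i<\omega}$ in $A_0$. Build finite sets $F_k \subseteq A_k$ and isomorphisms $h_k : A_k \to A_{k+1}$ such that, with $g_k := h_{k-1} \circ \dots \circ h_0$:
\begin{enumerate}
\item $d(h_k(y),y)<\epsilon 2^{-k-1}$ for all $y \in F_k$.
\item $F_k \cup h_k[F_k] \cup \{g_{k+1}(x_k)\} \subseteq F_{k+1}$.
\item $\bigcup_k F_k$ is dense in $A$.
\end{enumerate}

\underline{This is possible}: choose $h_k$ by approximability, and arrange the last clause by bookkeeping.

\underline{This is enough}: if $g_k(x) \in F_k$, then $\seq{g_m(x) : m \ge k}$ is Cauchy and its limit is within $\epsilon 2^{-k}$ of $g_k(x)$. This applies to every $x_i$. So the isometries $g_k$ converge pointwise to an embedding $g : A_0 \to A$, which is within $\epsilon$ of the inclusion on $F_0$.

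If $y \in F_k$ and $m \ge k$, then $g(g_m^{-1}(y))$ is within $\epsilon 2^{-m}$ of $y$. Hence the range of $g$ is dense. It is also complete, so $g$ is onto.
\end{proof}

Until the end of the proof of Theorem \ref{positive}, we assume:

\begin{hypothesis}\label{pair-hyp}
$M \subsetneq N$ are separable, the inclusion is approximable, and every automorphism of $M$ extends to an automorphism of $N$. We let $P(x) := \dist(x,M)$, viewed as a new predicate on $N$.
\end{hypothesis}

\begin{fact}[1.2.6 in \cite{bk}]\label{open-fact}
A continuous surjective homomorphism between Polish groups is open.
\end{fact}

\begin{lem}\label{lift-lem}
Every approximable $j : M \to M$ extends to an approximable embedding of $(N,P)$ into itself.
\end{lem}

\begin{proof}
Give $H := \Aut(N,P)$ and $\Aut(M)$ the topology of pointwise convergence. Restriction is a continuous homomorphism from $H$ onto $\Aut(M)$, so it is open by Fact \ref{open-fact}. Fix a dense sequence $\seq{x_i : i<\omega}$ in $N$, and let
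\[
U_n := \{u \in H : d(u(x_i),x_i)<2^{-n} \text{ for all } i \le n\}.
\]
The image $V_n$ of $U_n$ is a neighborhood of the identity in $\Aut(M)$.

Write $j=\lim_n g_n$ with $g_n \in \Aut(M)$. For $x \in M$ we have $d(g_n^{-1}g_m(x),x)=d(g_m(x),g_n(x))$, so $g_n^{-1}g_m$ tends to the identity as $n,m \to \infty$. Passing to a subsequence, we may assume that $g_n^{-1}g_{n+1} \in V_n$ for all $n$.

Lift $g_n^{-1}g_{n+1}$ to $u_n \in U_n$, lift $g_0$ to $h_0 \in H$, and put $h_{n+1} := h_n u_n$. Then $h_n$ extends $g_n$, and $d(h_{n+1}(x_i),h_n(x_i))<2^{-n}$ for $i \le n$. So the $h_n$ converge pointwise, and their limit is as required.
\end{proof}

\begin{thm}\label{positive}
Let $\psi$ be a sentence of continuous $\Lo$ that holds in $M$. Then $\psi$ has models $A \prec B$ of density $\aleph_1$ with $A \neq B$. Consequently, if $\psi$ is categorical in density $\aleph_1$, then it has a model of density $\aleph_2$.
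\end{thm}

\begin{proof}
Composing the inclusion of $M$ into $N$ with an isomorphism from $N$ onto $M$ gives an approximable $j : M \to M$ that is not onto. We build a chain $\seq{(N_\alpha,P_\alpha) : \alpha<\omega_1}$ starting from $(N,P)$. Writing $M_\alpha$ for the zero set of $P_\alpha$, we require that for all $\alpha<\beta<\omega_1$:
\begin{enumerate}
\item $(N_\alpha,P_\alpha) \cong (N,P)$.
\item The inclusion of $(N_\alpha,P_\alpha)$ into $(N_\beta,P_\beta)$ is approximable.
\item $M_\alpha \subsetneq M_{\alpha+1}$.
\end{enumerate}

\underline{This is possible}: at successors, apply Lemma \ref{lift-lem} to $j$ and rename. At limits, take the completed union and apply Lemma \ref{union-lem} to a cofinal $\omega$-sequence.

\underline{This is enough}: let $A := \bigcup_\alpha M_\alpha$ and $B := \bigcup_\alpha N_\alpha$. Both are complete, and both have density $\aleph_1$ by the third clause. We have $M_\alpha \prec N_\alpha \prec N_\beta$ and $M_\beta \prec N_\beta$ for $\alpha<\beta$, so $M_\alpha \prec M_\beta$. It follows that $A \prec B$ and that both are models of $\psi$. If $a \in N \setminus M$, then $P_\alpha(a)=P(a)>0$ for all $\alpha$, so $a \in B \setminus A$.

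Now assume that $\psi$ is categorical in density $\aleph_1$. Then every model of that density is isomorphic to $A$, so it has a proper $\prec$-extension of the same density. Build a strictly increasing $\prec$-chain of length $\omega_2$, taking completed unions at limits. Its union is a model of $\psi$ of density $\aleph_2$.
\end{proof}

\begin{cor}\label{universal-cor}
Let $\psi$ be a sentence of continuous $\Lo$ that is categorical in density $\aleph_1$. Assume that a separable model $M$ of $\psi$ has a proper approximable extension $M'$ which is \emph{universal}: for each approximable $f : M \to B$, there is an approximable $g : B \to M'$ such that $g \circ f$ is the inclusion. Then $\psi$ has a model of density $\aleph_2$.
\end{cor}

\begin{proof}
Since $M' \cong M$, there is a chain $\seq{M_n : n<\omega}$ with $M_0=M$ and each pair $(M_n,M_{n+1})$ isomorphic to $(M,M')$. Let $N$ be its completed union. By Lemma \ref{union-lem}, the inclusion of $M$ into $N$ is approximable.

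Given an automorphism of $M$, view it as a map $f_0 : M_0 \to M_1$. By universality, choose approximable maps $f_{n+1} : M_{n+1} \to M_{n+2}$ such that each $f_{n+1} \circ f_n$ is an inclusion. Then $f_{n+2}$ extends $f_n$. The even maps and the odd maps define mutually inverse automorphisms of $N$. Thus Hypothesis \ref{pair-hyp} holds, and Theorem \ref{positive} applies.
\end{proof}

\begin{remark}
The pair $M([0,1]) \subsetneq M([0,2])$ of Section \ref{aec-sec} satisfies Hypothesis \ref{pair-hyp}. The inclusion is induced by $t \mapsto \min(t,1)$, which is a uniform limit of order isomorphisms from $[0,2]$ onto $[0,1]$, and automorphisms extend by Lemma \ref{points-lem}(\ref{iso}). So Theorem \ref{positive} is false for $\psi^\ast$. The step that fails is the passage to the union of an $\omega_1$-chain of approximable embeddings, which need not preserve $\sigma$.
\end{remark}

\end{document}
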